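\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The near field refractor as a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a class of measure equations on compact metric spaces by one application of Schauder's theorem. This gives a short proof of the theorem of Guti\'errez and Huang that a point source can be refracted onto a screen, with any prescribed distribution of energy, by a surface through a given point. The proof needs no discrete approximation, no comparison principle and no estimates for the polar equations of ovals, and it covers both orderings of the refractive indices at once.
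\end{abstract}

\maketitle

\section{Introduction}

This paper describes a fixed point argument that solves measure equations of the kind arising in geometric optics. It is set in compact metric spaces, and it handles an arbitrary target measure in a single step.

Our main application is a short proof of the existence theorem of Guti\'errez and Huang \cite{GH} for the near field refractor. A source at the origin, in a medium of refractive index $n_1$, radiates with intensity $f$ in the directions of a domain $\Omega\subset S^{n-1}$. A screen $D$, in a medium of index $n_2$, carries a measure $\mu$ with the same total mass as $f\,dx$. One wants an interface between the media that refracts the light onto $D$ with distribution $\mu$. Put $\kappa=n_2/n_1$. Under conditions on the position of $D$, such an interface exists and can be made to pass through a given point $Z_0$ near the source; this is \cite[Theorem 5.8]{GH} for $\kappa<1$ and \cite[Theorem 6.9]{GH} for $\kappa>1$. The proof there has four stages. Cartesian ovals are estimated from their polar equations. An abstract result, \cite[Theorem 2.5]{GH}, solves the problem for sums of Dirac masses. A comparison principle puts these solutions in a continuous family, one member of which contains $Z_0$. Finally, a limit yields a general $\mu$.

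We argue instead as follows. For any continuous function $b$ on the screen, the level set through $Z_0$ of
\[
Z\mapsto\max_{P\in\overline D}\{|Z|+\kappa|Z-P|-b(P)\}
\]
is a refractor. Let $M_b$ be the distribution of light that it produces, and let $b^*(P)$ be the parameter of its supporting oval with focus $P$. The light arrives only where $b^*-b$ is largest, so $\int(b-b^*)\,d(M_b-\mu)\le0$. On the other hand, if $K$ is a fixed compact, positive definite operator from measures to functions, Schauder's theorem gives a $b$ with $b-b^*=K(M_b-\mu)$. Together these force $M_b=\mu$. The result, Theorem \ref{thm:main}, contains both theorems of \cite{GH}, with a larger range for $Z_0$ and with $f$ allowed to vanish. The only substantial results quoted in its proof are the theorems of Schauder and Rademacher. The abstract theorem of \cite{GH} is no longer needed, but we show that it too has a fixed point proof of a few lines. We do not treat uniqueness.

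We now place the argument among earlier ones. Solving for Dirac masses and passing to the limit is Minkowski's method. It was used for reflectors by Caffarelli and Oliker \cite{CO} and by Kochengin and Oliker \cite{KO}, and for generated Jacobian equations by Trudinger \cite{T}. It is still the method of recent work on refractors such as \cite{HJS}. N\"oldeke and Samuelson \cite{NS} obtain a related existence theorem for matching problems, with a prescribed value at one point, as a limit of finite problems. A different approach, due to Liu \cite{L} and to Liu and Wang \cite{LW}, recasts near field problems as constrained nonlinear optimization.

Several of our ingredients are borrowed. The function $b^*$ plays the role of the double $c$-transform of optimal transport. Balancing two distributions at a fixed point of a price adjustment is the idea of the Gale--Nikaid\^o--Debreu lemma \cite{D}; see also \cite{CE} for equilibria with a continuum of goods. Correcting a potential by a smoothed difference of measures and taking $c$-transforms is the basic step in the algorithm of Jacobs and L\'eger \cite{JL}, where it is an ascent step for a concave functional. Lemmas \ref{lm:stability} and \ref{lm:single} are standard, and correspond to Lemmas 2.1, 2.3 and 5.4 of \cite{GH}. What appears to be new is Theorem \ref{thm:abstract}, which turns such a step into an existence proof when no functional is at hand, and its application to level sets through $Z_0$.

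The paper is arranged as follows. Section \ref{sec:abstract} contains the abstract results. Section \ref{sec:snell} fixes the notation for refraction and for ovals. The near field problem is formulated and solved in Section \ref{sec:near}, and Section \ref{sec:further} gives two other applications.

\section{Maximizing mappings and measure equations}\label{sec:abstract}

Throughout this section $X,Y$ are compact metric spaces and $\omega$ is a Radon measure on $X$, taken to be complete. Spaces of continuous functions carry the supremum norm $\|\cdot\|$. For a set-valued map $\mathcal N$ from $X$ to $Y$ we write $\mathcal N^{-1}(E)=\{x:\mathcal N(x)\cap E\neq\emptyset\}$. We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: \emph{a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact range, has a fixed point.}

Given $w\in C(X\times Y)$, let $\mathcal N_w(x)$ be the set of points of $Y$ at which $w(x,\cdot)$ attains its maximum. We call $w$ \emph{regular} if $\mathcal N_w(x)$ is a single point, denoted $T_w(x)$, for $\omega$-a.e.\ $x$.

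\begin{lemma}\label{lm:stability}
If $w$ is regular, then $M_w(E)=\omega(\mathcal N_w^{-1}(E))$ defines a Radon measure on $Y$, the image of $\omega$ under $T_w$. If $w_k,w$ are regular and $w_k\to w$ uniformly, then $M_{w_k}\to M_w$ weakly.
\end{lemma}

\begin{proof}
Let $w_k\to w$ uniformly, $x_k\to x$ and $y_k\in\mathcal N_{w_k}(x_k)$. Since $w_k(x_k,y_k)\ge w_k(x_k,y)$ for all $y$, every limit point of $\{y_k\}$ lies in $\mathcal N_w(x)$. So $y_k\to T_w(x)$ if $T_w(x)$ is defined. Taking $w_k=w$, we see that $T_w$ is continuous on its domain, a set of full measure, and the first assertion follows. Taking $x_k=x$, we see that $T_{w_k}\to T_w$ a.e., and the second follows by dominated convergence.
\end{proof}

\subsection{General measures}
The next theorem is the heart of the paper.

\begin{theorem}\label{thm:abstract}
Let $b\mapsto c_b$ be a continuous map from $C(Y)$ into a compact subset of $C(X\times Y)$, and set
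\[
b^*(y)=\max_{x\in X}c_b(x,y),\qquad \mathcal R_b(x)=\{y\in Y:c_b(x,y)=b^*(y)\}.
\]
Suppose that for each $b\in C(Y)$:
\begin{enumerate}
\item[(a)] the number $\ell_b=\max_{y\in Y}\{c_b(x,y)-b(y)\}$ does not depend on $x$;
\item[(b)] $\mathcal R_b(x)$ has at most one point for $\omega$-a.e.\ $x$.
\end{enumerate}
Then no $\mathcal R_b(x)$ is empty, and for every Radon measure $\mu$ on $Y$ with $\mu(Y)=\omega(X)$ there is a $b$ such that $\omega(\mathcal R_b^{-1}(E))=\mu(E)$ for all Borel sets $E\subset Y$.
\end{theorem}

\begin{proof}
{\bf Step 1:} An inequality for every $b$.

By (a), $b^*-b\le\ell_b$ on $Y$. Given $x$, let $y$ attain the maximum in (a). Then
\[
\ell_b=c_b(x,y)-b(y)\le b^*(y)-b(y)\le\ell_b,
\]
so $y\in\mathcal R_b(x)$ and $b^*(y)-b(y)=\ell_b$. Thus the nonpositive function $w_b=c_b-b^*$ has maximum $0$ in $y$ for each $x$, and $\mathcal R_b=\mathcal N_{w_b}$. By (b), $w_b$ is regular and $y=T_{w_b}(x)$ for a.e.\ $x$. Hence $b^*-b=\ell_b$ a.e.\ with respect to $M_{w_b}$. Since $M_{w_b}$ and $\mu$ have the same mass, the signed measure $\eta_b=M_{w_b}-\mu$ satisfies
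\begin{equation}\label{eq:sign}
\int_Y(b-b^*)\,d\eta_b=\int_Y(b^*-b-\ell_b)\,d\mu\le0.
\end{equation}

{\bf Step 2:} The choice of $b$.

Fix a sequence $\{\psi_j\}$ dense in the unit ball of $C(Y)$, and define $S:C(Y)\to C(Y)$ by
\[
S(b)=b^*+\sum_{j=1}^\infty2^{-j}\Big(\int_Y\psi_j\,d\eta_b\Big)\,\psi_j.
\]
The map $b\mapsto b^*$ is continuous with relatively compact range, because $b\mapsto c_b$ is. The coefficients $\int\psi_j\,d\eta_b$ are bounded by $2\omega(X)$, and they are continuous in $b$ by Lemma \ref{lm:stability}. So the series is a uniform limit of continuous maps with bounded finite dimensional range. Therefore $S$ is continuous with relatively compact range, and it has a fixed point $b$. For this $b$, \eqref{eq:sign} reads
\[
\sum_{j=1}^\infty2^{-j}\Big(\int_Y\psi_j\,d\eta_b\Big)^2\le0.
\]
Hence $\eta_b$ annihilates every $\psi_j$, and $M_{w_b}=\mu$.
\end{proof}

\subsection{Discrete measures}
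This subsection recovers the abstract theorem of \cite{GH}. It is not used in the rest of the paper.

Let $B=\prod_{i=1}^N[a_i,d_i]$ with $a_1=d_1$, and for each $i$ let $t\mapsto h_{t,i}$ be a continuous nondecreasing map from $[a_i,d_i]$ into $C(X)$. For $b\in B$ put
\[
\rho_b=\min_{i}h_{b_i,i},\qquad V_i(b)=\{x:h_{b_i,i}(x)=\rho_b(x)\},\qquad m_i(b)=\omega(V_i(b)).
\]

\begin{theorem}\label{thm:discrete}
Let $g_1,\dots,g_N$ be positive numbers with sum $\omega(X)$. Suppose that
\begin{enumerate}
\item[(a)] $\omega(V_i(b)\cap V_j(b))=0$ for $i\ne j$ and $b\in B$;
\item[(b)] $m_i(d)\le g_i$ and $h_{a_i,i}\le h_{a_1,1}$ for $i\ge2$, where $d=(d_1,\dots,d_N)$.
\end{enumerate}
Then there is a $b\in B$ with $m_i(b)=g_i$ for all $i$.
\end{theorem}

\begin{proof}
By (a), the $m_i$ add up to $\omega(X)$, and Lemma \ref{lm:stability} with $w(x,i)=-h_{b_i,i}(x)$ shows that they are continuous. So the map sending $b$ to the point of $B$ nearest to $(b_i+m_i(b)-g_i)_{i=1}^N$ has a fixed point $b$. If $m_i(b)>g_i$ for some $i\ge2$, then $b_i=d_i$, so $V_i(b)\subset V_i(d)$ by monotonicity, against (b). Consequently $m_1(b)\ge g_1>0$. If $m_i(b)<g_i$ for some $i\ge2$, then $b_i=a_i$, so $V_1(b)\subset V_i(b)$ by (b), against (a). Thus $m_i(b)=g_i$ for $i\ge2$, and hence also for $i=1$.
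\end{proof}

\begin{remark}
In \cite[Theorem 2.5]{GH} one is given distinct points $p_i\in Y$ and positive functions $h_{t,i}$, $\alpha_i<t<\beta_i$, which are continuous and nondecreasing in $t$ and tend uniformly to $0$ as $t\to\alpha_i$. To each $\rho_b$ is attached an a.e.\ single-valued map $\mathcal T(\rho_b)$, and the axioms (A2) and (A3)(a) of that paper give $p_i\in\mathcal T(\rho_b)(x)$ for $x\in V_i(b)$. Therefore (a) holds, and the image of $\omega$ under $\mathcal T(\rho_b)$ is $\sum m_i(b)\delta_{p_i}$. The remaining hypothesis there is that $m_i(d)\le g_i$, $i\ge2$, for some $d$. Choosing $a_i$ close to $\alpha_i$ for $i\ge2$ gives (b). We obtain $b$ with $b_1=d_1$ for which the image measure is $\sum g_i\delta_{p_i}$, and this is the conclusion of that theorem.
\end{remark}

\section{Snell's law and Cartesian ovals}\label{sec:snell}

Fix $\kappa>0$, $\kappa\ne1$. Let a ray with unit direction $x$ strike an interface whose unit normal $\nu$ satisfies $x\cdot\nu>0$. By Snell's law, the refracted direction is the unit vector $m$ such that
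\begin{equation}\label{eq:snell}
x-\kappa m\ \text{ is a multiple of }\nu,\qquad m\cdot\nu\ge0.
\end{equation}
There is at most one such $m$, since the first condition fixes its tangential part.

The optical length of the path from the origin to $P$ through $Z$ is, up to a factor,
\[
L(Z,P)=|Z|+\kappa|Z-P|.
\]
It is Lipschitz in $Z$ with constant $1+\kappa$. For $Z=rx\ne0,P$, with $|x|=1$, and $m=(P-Z)/|P-Z|$, we have
\begin{equation}\label{eq:gradient}
\nabla_ZL=x-\kappa m,\qquad \partial_rL(rx,P)=1-\kappa\,x\cdot m.
\end{equation}

For $t$ strictly between $|P|$ and $\kappa|P|$, the set $\{Z:L(Z,P)=t\}$ is a Cartesian oval with focus $P$. Let $h(x,P,t)$ be the least $r>0$ with $L(rx,P)=t$, when there is one. As in \cite[Section 4]{GH}, the refracting piece of the oval is
\[
\mathcal O(P,t)=\{h(x,P,t)\,x:x\in\Gamma(P,t)\},
\]
where the set of directions $\Gamma(P,t)$ is the following.

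If $\kappa<1$, then $L(rx,P)$ increases strictly on $[0,\infty)$, every ray from the origin meets the oval once, and $\Gamma(P,t)=\{x:x\cdot P\ge t\}$.

If $\kappa>1$, then $\Gamma(P,t)$ consists of the directions of the rays that meet the oval. This agrees with the explicit condition $\kappa^2x\cdot P-t\ge\sqrt{(\kappa^2-1)(\kappa^2|P|^2-t^2)}$ used in \cite{GH}. Indeed, that condition says that the quadratic equation $\kappa^2|rx-P|^2=(t-r)^2$ has a positive root $r$, and each such root gives a point of the oval because $r-\kappa|rx-P|\le|P|<t$.

\section{The near field refractor problem}\label{sec:near}

\subsection{Formulation}
Let $\Omega\subset S^{n-1}$ be a domain whose boundary has measure zero, and let $\overline D\subset\R^n$ be compact with $\delta=\dist(0,\overline D)>0$. The interface will lie in
\[
Q=\{rx:x\in\overline\Omega,\ 0<r\le r_0\}.
\]
We make the assumptions of \cite{GH}. In (A) and (B), $x\in\overline\Omega$ and $P\in\overline D$ are arbitrary.
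\begin{enumerate}
\item[(A)] If $\kappa<1$: for some $0<\tau<1-\kappa$, we have $x\cdot P\ge(\kappa+\tau)|P|$ and $r_0\le\dfrac{\tau\delta}{1+\kappa}$.
\item[(B)] If $\kappa>1$: for some $0<\tau<1-\dfrac1\kappa$, we have $x\cdot P\ge\Big(\dfrac1\kappa+\tau\Big)|P|$ and $r_0<\dfrac{\kappa^2\tau^2\delta}{4(\kappa-1)^2}$.
\item[(C)] No ray issuing from a point of $Q$ meets $\overline D$ more than once.
\end{enumerate}
In both cases $r_0<\delta$.

\begin{definition}
Let $\mathcal S=\{\rho(x)x:x\in\overline\Omega\}\subset Q$. We say that $\mathcal O(P,t)$ \emph{supports} $\mathcal S$ at $\rho(y)y$ if $\overline\Omega\subset\Gamma(P,t)$, $\rho(y)=h(y,P,t)$, and on $\overline\Omega$
\[
\rho\le h(\cdot,P,t)\ \text{ when }\kappa<1,\qquad \rho\ge h(\cdot,P,t)\ \text{ when }\kappa>1.
\]
Let $\mathcal R_{\mathcal S}(y)$ be the set of $P\in\overline D$ for which this happens for some $t$. The surface $\mathcal S$ is a \emph{near field refractor} if $\mathcal R_{\mathcal S}(y)\ne\emptyset$ for all $y\in\overline\Omega$. It is a \emph{weak solution} for the data $f,\mu$ if, in addition,
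\[
\int_{\mathcal R_{\mathcal S}^{-1}(E)}f\,dx=\mu(E)\qquad\text{for all Borel sets }E\subset\overline D.
\]
\end{definition}

\subsection{The refractor mapping}
All that we need from the geometry is that $L$ is monotone along the rays of $Q$. Set
\[
(\sigma,\lambda,\Lambda)=
\begin{cases}
(1,\ 1-\kappa,\ 1-\kappa^2)&\text{if }\kappa<1,\\
(-1,\ \kappa\tau/2,\ \kappa-1)&\text{if }\kappa>1.
\end{cases}
\]

\begin{lemma}\label{lm:monotone}
Let $x\in\overline\Omega$, $P\in\overline D$, $0\le r\le r_0$ and $m=(P-rx)/|P-rx|$. Then $x\cdot m\ge\kappa$ if $\kappa<1$, and $x\cdot m\ge1/\kappa+\tau/2$ if $\kappa>1$. Consequently
\begin{equation}\label{eq:monotone}
\lambda\le\sigma\,\partial_rL(rx,P)\le\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa<1$, the triangle inequality and (A) give
\begin{equation}\label{eq:opening}
L(rx,P)\le\kappa|P|+(1+\kappa)r_0\le(\kappa+\tau)|P|\le x\cdot P,
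\end{equation}
that is, $\kappa|P-rx|\le x\cdot(P-rx)$.

If $\kappa>1$, put $p=|P|$ and $\theta=\kappa\tau/(\kappa-1)<1$. By (B), $r\le\theta p/4$, and so $(1-\kappa^{-2})r\le2(1-1/\kappa)r\le\tau p/2$. Using $x\cdot P\ge(1/\kappa+\tau)p$, we get
\begin{align*}
|P-rx|^2&\le(p-r/\kappa)^2-r\big(2\tau p-(1-\kappa^{-2})r\big)\le(p-r/\kappa)^2,\\
x\cdot(P-rx)&\ge(p-r/\kappa)/\kappa+\tau p-(1-\kappa^{-2})r\ge(1/\kappa+\tau/2)(p-r/\kappa).
\end{align*}
These give the bound for $x\cdot m$. In both cases \eqref{eq:monotone} follows from \eqref{eq:gradient} and $x\cdot m\le1$.
\end{proof}

\begin{lemma}\label{lm:support}
Let $\mathcal S=\{\rho(x)x:x\in\overline\Omega\}\subset Q$ and $P\in\overline D$. Then $P\in\mathcal R_{\mathcal S}(y)$ if and only if $\rho(y)y$ maximizes $L(\cdot,P)$ on $\mathcal S$.
\end{lemma}

\begin{proof}
The only oval with focus $P$ through $Z=\rho(y)y$ has parameter $t=L(Z,P)$.

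If $\kappa<1$, then \eqref{eq:monotone} and \eqref{eq:opening} give $\kappa|P|<t\le(\kappa+\tau)|P|<|P|$, so $\overline\Omega\subset\Gamma(P,t)$ by (A). Since $L(rx,P)$ increases with $r$, the inequality $L(\rho(x)x,P)\le t$ is equivalent to $\rho(x)\le h(x,P,t)$.

If $\kappa>1$, then $L(rx,P)$ decreases on $[0,r_0]$ from the value $\kappa|P|$, and $|P|\le|Z|+|Z-P|<t<\kappa|P|$. Hence $L(\rho(x)x,P)\le t$ holds exactly when the ray with direction $x$ meets the oval within distance $\rho(x)$, that is, when $x\in\Gamma(P,t)$ and $\rho(x)\ge h(x,P,t)$.

In both cases $h(y,P,t)=\rho(y)$ by strict monotonicity.
\end{proof}

\begin{lemma}\label{lm:single}
If, in addition, $\rho$ is Lipschitz, then $\mathcal R_{\mathcal S}(x)$ has at most one point for a.e.\ $x\in\overline\Omega$.
\end{lemma}

\begin{proof}
By Rademacher's theorem, almost every $x\in\overline\Omega$ is an interior point at which $\rho$ is differentiable. Then $\mathcal S$ has a unit normal $\nu$ at $Z=\rho(x)x$ with $x\cdot\nu>0$. Let $P\in\mathcal R_{\mathcal S}(x)$ and $m=(P-Z)/|P-Z|$. By Lemma \ref{lm:support} and \eqref{eq:gradient}, $x-\kappa m=s\nu$ for some $s\in\R$. Hence
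\[
s\,x\cdot\nu=1-\kappa\,x\cdot m,\qquad s\,m\cdot\nu=x\cdot m-\kappa.
\]
By Lemma \ref{lm:monotone}, the first right-hand side has the sign $\sigma$, and the second has the sign $\sigma$ or vanishes. Therefore $m\cdot\nu\ge0$. So $m$ is the unique solution of \eqref{eq:snell}, and then $P$ is unique by (C).
\end{proof}

\subsection{Existence of solutions}

\begin{theorem}\label{thm:main}
Assume {\rm(A)} or {\rm(B)}, and {\rm(C)}. Let $f\in L^1(\Omega)$ be nonnegative, and let $\mu$ be a Radon measure on $\overline D$ with $\mu(\overline D)=\int_\Omega f\,dx$. Then through each $Z_0\in Q$ with $|Z_0|\le\lambda r_0/\Lambda$ there passes a weak solution of the near field refractor problem.
\end{theorem}

\begin{proof}
For $b\in C(\overline D)$ let
\[
U_b(Z)=\max_{P\in\overline D}\{L(Z,P)-b(P)\}.
\]
Bounds on increments that are uniform in $P$ pass to the maximum. So $U_b$ is Lipschitz with constant $1+\kappa$, we have $|U_b-U_{b'}|\le\|b-b'\|$, and by \eqref{eq:monotone}
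\begin{equation}\label{eq:U}
\lambda(r'-r)\le\sigma\big(U_b(r'x)-U_b(rx)\big)\le\Lambda(r'-r)\qquad(x\in\overline\Omega,\ 0\le r\le r'\le r_0).
\end{equation}
In particular, for each $x\in\overline\Omega$,
\[
0<\sigma\big(U_b(Z_0)-U_b(0)\big)\le\Lambda|Z_0|\le\lambda r_0\le\sigma\big(U_b(r_0x)-U_b(0)\big).
\]
Hence there is exactly one $\rho_b(x)\in(0,r_0]$ with
\begin{equation}\label{eq:level}
U_b(\rho_b(x)x)=U_b(Z_0),
\end{equation}
and the surface $\mathcal S_b=\{\rho_b(x)x:x\in\overline\Omega\}\subset Q$ contains $Z_0$. If $r=\rho_b(x)$ and $r'=\rho_{b'}(x')$, then \eqref{eq:U} and \eqref{eq:level} give
\begin{align*}
\lambda|r-r'|\le|U_b(rx)-U_b(r'x)|&\le|U_b(Z_0)-U_{b'}(Z_0)|+|U_{b'}(r'x')-U_b(r'x)|\\
&\le2\|b-b'\|+(1+\kappa)r_0|x-x'|.
\end{align*}
Thus the $\rho_b$ are uniformly Lipschitz and, by the Arzel\`a--Ascoli theorem, $b\mapsto\rho_b$ maps $C(\overline D)$ continuously into a compact subset of $C(\overline\Omega)$.

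We apply Theorem \ref{thm:abstract} with $X=\overline\Omega$, $Y=\overline D$, $\omega=f\,dx$ and
\[
c_b(x,P)=L(\rho_b(x)x,P).
\]
Since $L$ is Lipschitz, $b\mapsto c_b$ is continuous with relatively compact range. Condition (a) is \eqref{eq:level}. By Lemma \ref{lm:support}, $\mathcal R_b=\mathcal R_{\mathcal S_b}$, and so condition (b) is Lemma \ref{lm:single}. We conclude that every $\mathcal S_b$ is a near field refractor and that one of them is a weak solution.
\end{proof}

\begin{remark}
For $\kappa<1$, Theorem \ref{thm:main} allows $|Z_0|\le r_0/(1+\kappa)$, whereas \cite[Theorem 5.8]{GH} requires $|Z_0|<\big(\frac{1-\kappa}{1+\kappa}\big)^3r_0$. For $\kappa>1$ it allows $|Z_0|\le\theta r_0/2$, with $\theta=\kappa\tau/(\kappa-1)$, whereas \cite[Theorem 6.9]{GH} requires $|Z_0|<r_0^4/(8\sup_D|P|^3)$. The latter bound is smaller, because $r_0/\sup_D|P|<\theta^2/4$ and $\theta<1$. So both theorems are contained in Theorem \ref{thm:main}.
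\end{remark}

\section{Further applications}\label{sec:further}

The two other problems solved in \cite{GH} also follow from Theorem \ref{thm:abstract}, directly for general measures.

\subsection{The far field refractor}
Here the target is a compact set of directions $m\in S^{n-1}$, with $x\cdot m\ge\kappa$ on $\overline\Omega$ if $\kappa<1$, and $x\cdot m>1/\kappa$ on $\overline\Omega$ if $\kappa>1$. Take $L(Z,m)=|Z|-\kappa Z\cdot m$. Its level sets $r=t/(1-\kappa\,x\cdot m)$ are the ellipsoids and hyperboloids that define far field refractors, and again such a surface supports $\mathcal S$ exactly where $L(\cdot,m)$ is largest on $\mathcal S$. Formulas \eqref{eq:gradient} are unchanged, and \eqref{eq:monotone} holds for all $r\ge0$ with some constants $0<\lambda\le\Lambda$. The proofs of Lemma \ref{lm:single} and Theorem \ref{thm:main} therefore apply, with $r_0$ as large as we wish and without (C).

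\subsection{The Monge--Amp\`ere equation}
Let $X,Y$ be the closures of bounded convex domains in $\R^n$, let $\omega=f\,dx$, and fix $x_0\in X$. Put
\[
u_b(x)=\max_{y\in Y}\{x\cdot y-b(y)\},\qquad c_b(x,y)=x\cdot y-u_b(x)+u_b(x_0).
\]
The functions $c_b$ are uniformly bounded, uniformly Lipschitz and continuous in $b$. Condition (a) holds with $\ell_b=u_b(x_0)$. Condition (b) holds because $\mathcal R_b(x)=\partial u_b(x)\cap Y$ and $u_b$ is convex. So for each $\mu$ on $Y$ with the same mass as $\omega$, the gradient of some $u_b$ carries $\omega$ to $\mu$. This solves the second boundary value problem in the weak sense.

\begin{thebibliography}{99}

\bibitem{CO} L. A. Caffarelli and V. I. Oliker, \emph{Weak solutions of one inverse problem in geometric optics}, J. Math. Sci. \textbf{154} (2008), 39--49.

\bibitem{CE} G. Carlier and I. Ekeland, \emph{Equilibrium in quality markets, beyond the transferable case}, Econom. Theory \textbf{67} (2019), 379--391.

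\bibitem{D} G. Debreu, \emph{Market equilibrium}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 876--878.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{GH} C. E. Guti\'errez and Q. Huang, \emph{The near field refractor}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 655--684. Statements are numbered as in arXiv:1307.5709.

\bibitem{HJS} Y. He, F. Jiang and H. Sui, \emph{A critical case for the near field refraction problem in negative refractive index material}, arXiv:2610.26998.

\bibitem{JL} M. Jacobs and F. L\'eger, \emph{A fast approach to optimal transport: the back-and-forth method}, Numer. Math. \textbf{146} (2020), 513--544.

\bibitem{KO} S. A. Kochengin and V. I. Oliker, \emph{Determination of reflector surfaces from near-field scattering data}, Inverse Problems \textbf{13} (1997), 363--373.

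\bibitem{L} J. Liu, \emph{Light reflection is nonlinear optimization}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 861--878.

\bibitem{LW} J. Liu and X.-J. Wang, \emph{Light refraction is nonlinear optimisation}, J. Math. Study \textbf{54} (2021), 142--163.

\bibitem{NS} G. N\"oldeke and L. Samuelson, \emph{The implementation duality}, Econometrica \textbf{86} (2018), 1283--1324.

\bibitem{T} N. S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

\end{thebibliography}

\end{document}
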